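# Quantum-limited nonlinear interferometry with a fully depleted pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser-driven nonlinear interferometers reproduce the super-resolution, dispersion cancellation and visible readout of photon-pair interferometers, but do no better than shot noise. We show that the same ingredients, arranged in a loop, reach the best precision that quantum mechanics allows for a lossy sample. A crystal splits each pump photon into $N$ photons that circulate through the sample. The pump is completely depleted, and only its dark output is measured. For bright beams and long acquisitions, the phase variance tends to $(1-\eta)/(4\eta D)$, where $\eta$ is the transmission and $D$ the number of photons incident on the sample. Odd-order dispersion cancels exactly, and the bandwidth is at least $\sqrt N$ times that of a critically coupled resonator. We also prove a sensitivity–bandwidth bound for every strategy that probes the sample with classical light, feedback included. The loop exceeds it for all $N\ge2$ and all losses. For $N=2$, the scheme gives an optimal measurement of chromatic dispersion. The work is theoretical.

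## I. Introduction

Photonic quantum metrology seeks to extract as much information as possible from each photon sent through a sample [1]. Nonlinear interferometers add useful features: they can probe at one wavelength and detect at another [2,3], and frequency-anticorrelated photons remove odd dispersion orders from the fringes [4]. Dalidet *et al.* obtained both features with lasers, using difference-frequency generation (DFG) before the sample and sum-frequency generation (SFG) after it [5]. They measured chromatic dispersion (CD) and noted that their method is bounded by shot noise. Sagnac versions have since added passive stability [6,7]. In all of these devices, the probe crosses the sample once.

With loss, the ultimate limit lies a factor $1-\eta$ below the shot-noise variance [8–10], for static and time-varying phases alike [11]. Bright squeezed probes approach it only as the squeezing diverges. For a single static phase, chain interferometers and critically coupled resonators attain it with coherent light [12–14]. However, they detect the probe wavelength, do not cancel dispersion, and are narrowband. The bandwidth of phase-preserving networks has recently been bounded [15], and nonclassical light is known to widen the band [16,17].

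Here, we merge the DFG and SFG stages of Ref. [5] into one crystal inside a loop, forming a parametric oscillator above threshold. Pump squeezing in such oscillators [18], phase readout through weak depletion [19], and depleted-pump interferometry [20] are known. We show that, at complete depletion, the pump alone carries all the information that any quantum strategy could obtain. To our knowledge, this is the first scheme to combine that limit with exact dispersion cancellation and undetected probe light. We then prove two bounds showing that classical probes cannot match it: one on bandwidth, and one on precision when cancellation is required.

## II. Theoretical framework

We first recall the quantum benchmark. The sample has transmission $0<\eta<1$, and we write $t=\sqrt\eta$ and $r=\sqrt{1-\eta}$. It is crossed $K$ times, at intervals $\tau$, by $N$ modes called colours. At pass $k$, colour $j$ acquires the phase

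$$
\phi_{jk}=\theta_k+\chi_{jk},\qquad \sum_{j=1}^N\chi_{jk}=0 . \tag{1}
$$

The signal is $\theta_k$. For two colours at $\omega_0\pm\Delta$, it contains the even dispersion orders, while $\chi$ contains the odd ones. The dose $D_k$ is the mean number of photons incident at pass $k$, and $D=\sum_kD_k$. A strategy may use any ancillas, operations, measurements and feedback between passes. As in Refs. [8–16], estimation is local, around a known operating point taken as $\theta_k=0$.

Let $\theta_k=uv_k$ for a fixed vector $v$. The quantum Fisher information about $u$ is the minimum of $4\|\partial_u\psi\|^2$ over purifications $\psi$ [8,9]. Take an optimal purification before pass $k$. Represent that pass by a beam-splitter isometry $V$ followed by $e^{iuv_k\Gamma}$, with $\Gamma=\hat n_{\rm transmitted}-\eta\,\hat n_{\rm lost}/(1-\eta)$. The phase given to the lost photons is unobservable. Binomial statistics give

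$$
V^\dagger\Gamma V=0,\qquad V^\dagger\Gamma^2V=\frac{\eta\,\hat n_{\rm incident}}{1-\eta}.
$$

The cross term in $\|\partial_u\psi\|^2$ therefore vanishes, and pass $k$ adds at most $f_kv_k^2$ to the information. Operations between passes add nothing. The Fisher matrix $F$ of any strategy thus obeys the known bound [10,11]

$$
v^{\mathsf T}Fv\le\sum_kf_kv_k^2,\qquad f_k=\frac{4\eta D_k}{1-\eta}. \tag{2}
$$

The same argument applies mode by mode if the modes have different rates $v$. For a static phase, it gives $\operatorname{Var}\hat\theta\ge(1-\eta)/(4\eta D)$.

**The loop.** Each colour starts in a coherent state of amplitude $\sqrt n$. In every round trip, the colours cross the sample and then a lossless crystal, where they meet a fresh coherent pump mode $\hat p$. The crystal applies

$$
U=\exp\!\big[g(\hat p\,\hat a_1^\dagger\cdots\hat a_N^\dagger-\text{h.c.})\big]. \tag{3}
$$

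The colours return to the sample, while the pump leaves the loop and its phase quadrature is measured. For $N=1$, this is a linear ring resonator. For $N=2$, it is a nondegenerate $\chi^{(2)}$ oscillator.

Dispersion cancellation follows from a symmetry. Each conversion changes all the photon numbers $\hat n_j$ equally, so $\exp(i\sum_j\chi_{jk}\hat n_j)$ commutes with $U$. Phase shifts also commute with the loss channel. These factors can therefore be moved to the end of the protocol, where they act only on undetected light. *The pump record is exactly independent of all the $\chi_{jk}$*, whatever their size or time dependence, and at any photon number.

Let $z\in[0,1]$ be the position in the crystal. Real mean fields $a_j=a$ and $p$ obey $a'=gpa^{N-1}$ and $p'=-ga^N$. Writing $a=\sqrt n\cos\gamma$ and $p=\sqrt n\sin\gamma$ gives $\gamma'=-ga^{N-1}$. We choose the input pump amplitude $r\sqrt n$ and the coupling

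$$
\sigma\equiv g\,n^{(N-1)/2}=\int_0^{\gamma_0}\sec^{N-1}\!\gamma\,d\gamma,\qquad\cos\gamma_0=t. \tag{4}
$$

The crystal then maps $(a,p)=(t\sqrt n,r\sqrt n)$ to $(\sqrt n,0)$. It restores exactly what the sample removed, and the mean pump output vanishes.

Now define the phase quadratures $y=N^{-1/2}\sum_j\operatorname{Im}\delta\hat a_j$ and $q=\operatorname{Im}\delta\hat p$, whose vacuum variance is $1/4$. To first order in the fluctuations,

$$
y'=ga^{N-2}\big[\sqrt N\,aq-(N-1)py\big],\qquad q'=-\sqrt N\,ga^{N-1}y. \tag{5}
$$

Differentiation shows that $I=a^{N-1}(aq-\sqrt N\,py)$ is constant and that $(y/a)'=\sqrt N\,gI/a^2$. Evaluating these relations between the two faces of the crystal gives

$$
q_{\rm out}=t^{N-1}\big(tq_{\rm in}-\sqrt N\,r\,y_{\rm in}\big),\qquad
y_{\rm out}=\frac{y_{\rm in}}t+\sqrt N\,Jq_{\rm out}, \tag{6}
$$

where $J=\int_0^{\gamma_0}\sec^{N+1}\!\gamma\,d\gamma$. Let $y_k$ and $q_k$ be the outputs of round $k$. The sample closes the loop through

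$$
y_{{\rm in},k}=ty_{k-1}+w_k,\qquad w_k=t\sqrt{Nn}\,\theta_k+re_k, \tag{7}
$$

where $e_k$ is the vacuum quadrature admitted by the loss. With $\xi_k=q_{{\rm in},k}/(\sqrt N r)$, Eqs. (6) and (7) give

$$
y_k=\lambda y_{k-1}+\frac\lambda t\,w_k+(1-\lambda)\xi_k,\qquad\lambda=1-Nrt^NJ. \tag{8}
$$

This operating point is stable at every loss. Clearly $\lambda<1$, and integration by parts gives $\lambda=\eta-(N-1)\sigma rt^N$. For $N\ge2$, log-convexity of the secant yields $(N-1)\sigma<\gamma_0t^{1-N}/\ln(1/t)$. Since $\gamma_0r\le\gamma_0^2\le2\ln(1/t)$, we obtain $\lambda>t^2-2t>-1$. Conservation of $|a_j|^2+|p|^2$ in the crystal shows that amplitude fluctuations are multiplied by $\eta$ in each round. The differential phases are neutral and, as shown above, do not affect the record.

For $k\ge2$, Eqs. (6) and (7) imply $w_k=y_{{\rm in},k}-y_{{\rm in},k-1}-t\sqrt NJq_{k-1}$. We eliminate $y_{\rm in}$ with the first of Eqs. (6), and set $q_0=0$ and $\xi_0=y_0$ to include $k=1$. This gives an estimator built from two consecutive pump readings:

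$$
\hat\theta_k\equiv-\frac{q_k-\lambda q_{k-1}}{Nrt^N\sqrt n}
=\theta_k+\frac{re_k+t(\xi_{k-1}-\xi_k)}{t\sqrt{Nn}}. \tag{9}
$$

The pump noise enters only as a difference, so it cancels in a time average. All the $e_k$ and $\xi_k$ are independent, and hence

$$
\operatorname{Cov}\hat{\boldsymbol\theta}=\frac{\mathbb 1+\zeta M}{f},\qquad
f=\frac{4\eta Nn}{1-\eta},\qquad\zeta=\frac{\eta}{N(1-\eta)^2}. \tag{10}
$$

Here $M$ is tridiagonal, with $-1$ next to the diagonal and $2$ on it, except that $M_{11}=1+b$ with $b=N(1-\eta)$. For a static phase, the average of the $\hat\theta_k$ has variance

$$
\boxed{\;\operatorname{Var}\hat\theta=\frac{1-\eta}{4\eta D}\left[1+\frac{\zeta(1+b)}K\right],\qquad D=KNn.\;} \tag{11}
$$

This saturates Eq. (2) as $K\to\infty$. For a phase modulated at frequency $\Omega$, Eq. (9) gives the noise spectrum $S$ relative to the white quantum limit $S_Q$:

$$
\boxed{\;\frac{S(\Omega)}{S_Q}=1+\frac{4\eta}{N(1-\eta)^2}\sin^2\frac{\Omega\tau}2 .\;} \tag{12}
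$$

The case $N=1$ is the critically coupled resonator of Refs. [12–14]. The loop divides its excess noise by $N$ at every frequency. The frequency at which the noise doubles, when there is one, rises by a factor of at least $\sqrt N$. The $N$-fold super-resolution thus appears as bandwidth.

**Validity of the linearization.** Equation (10) is exact in the bright limit, as an argument of Hepp's type shows [21]. Fix $N$, $\eta$ and $K$, and let $n\to\infty$ with $\sigma$ fixed and $u_k=\sqrt n\,\theta_k$ bounded. Remove the $\chi_{jk}$ by symmetry, represent the losses by beam splitters, and postpone all measurements. The protocol is then a finite sequence of unitaries acting on a coherent state.

In the frame displaced by the mean fields, each generator has the form $H_2+n^{-1/2}W$. The part $H_2$ is at most quadratic and generates the linearized evolution. The part $W$ is a polynomial with bounded coefficients, because a crystal term of degree $d$ carries a factor $n^{1-d/2}$ and the linear crystal terms cancel. Iterating Duhamel's formula $\nu$ times gives

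$$
\psi=\psi_G+\sum_{i=1}^{\nu-1}n^{-i/2}\psi_i+\rho,\qquad\|\rho\|=O(n^{-\nu/2}). \tag{13}
$$

Here $\psi_G$ is the Gaussian state of the linearized theory, and each $\psi_i$ is a polynomial with bounded coefficients applied to $\psi_G$. The bound on $\rho$ holds because the exact propagator enters the remainder only as a unitary factor on the left.

Every step conserves the number of probe and lost photons plus $N$ times the number of pump photons. Hence $\|P^\dagger P\rho\|=O(n^{\deg P})$ for any fixed polynomial $P$ in the fluctuations. For $\nu$ large enough, $\|P\rho\|^2\le\|\rho\|\,\|P^\dagger P\rho\|=O(1/n)$. Differentiating in $u_k$ inserts one photon-number operator, so the same reasoning applies to $\partial\psi/\partial u_k$. The means, slopes and covariances of the $q_k$, and the ratios $D_k/n$, therefore equal their linearized values up to $O(n^{-1/2})$. Throughout, $n\to\infty$ is taken before $K\to\infty$.

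**Chromatic dispersion.** Take $N=2$, with colours at $\omega_0\pm\Delta$ inside a band $|\Delta|\le\Delta_{\max}$ of uniform transmission. For a sample of length $L$, let the even part of the spectral phase be

$$
\theta=\sum_{j=0}^dB_jX^{2j},\qquad X=\frac\Delta{\Delta_{\max}},\qquad B_j=\frac{\beta^{(2j)}L\,\Delta_{\max}^{2j}}{(2j)!}. \tag{14}
$$

All the $B_j$ are unknown, and the odd part is arbitrary. Let $c_j$ be the coefficient of $X^{2j}$ in the Chebyshev polynomial $T_{2d}$. For $1\le j\le d$, the smallest variance of a locally unbiased estimator, over all spectra and all quantum strategies, is asymptotically

$$
\operatorname{Var}\hat B_j=c_j^2\,\frac{1-\eta}{4\eta D}. \tag{15}
$$

For the lower bound, perturb the spectral phase by $uT_{2d}(X)$. Since $|T_{2d}|\le1$, Eq. (2) limits the information about $u$ to $4\eta D/(1-\eta)$. As $\partial_uB_j=c_j$, the Cramér–Rao inequality gives the bound.

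To attain it, we use the Chebyshev design of classical regression theory [22]. Run loops at $X_m=\cos(m\pi/2d)$ for $m=0,\dots,d$. The point $X_d=0$ uses two orthogonal modes, or is approached with a small detuning. Lagrange interpolation in $X^2$ gives $B_j=\sum_m\ell_m\theta(X_m)$. The nodes $X_m^2$ are nonnegative and ordered, so the $\ell_m$ alternate in sign, as do the values $T_{2d}(X_m)=(-1)^m$. Hence $\sum_m|\ell_m|=|c_j|$. Giving loop $m$ the dose $D|\ell_m|/|c_j|$ and applying Eq. (11) yields Eq. (15). In particular, for $d=1$,

$$
\operatorname{Var}\big(\hat\beta^{(2)}L\big)=\frac{4(1-\eta)}{\eta D\,\Delta_{\max}^4}. \tag{16}
$$

**Bandwidth limit of classical light.** We call a strategy classical if, at the operating point and just before each pass, the probe and the rest of the apparatus are in a state $\int dP(\alpha)\,|\alpha\rangle\langle\alpha|\otimes\varrho_\alpha$, with $P$ a probability measure. This covers lasers, time-dependent passive networks and measurement feedback, with any receiver. Omitting passes with zero dose, define

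$$
G_{kl}=\delta_{kl}-\frac{F_{kl}}{\sqrt{f_kf_l}},\qquad C=-\frac1K\ln\det G.
$$

For a stationary sensor, $C$ corresponds to the frequency average of $-\ln(1-S_Q/S)$. It is large when the sensor stays near the quantum limit over a wide band. Every classical strategy obeys

$$
\boxed{\;C\le\ln(1/\eta).\;} \tag{17}
$$

This has the form of the Bode–Fano matching bound [23], which has been applied to linear quantum receivers [24]. Here neither linearity nor time invariance is assumed.

To prove it, take a direction $v$ with $v_k=0$ for $k<m$. The state before pass $m$ does not depend on $u$ and is classical. By convexity, the information after that pass is at most the coherent-state value $4\eta D_mv_m^2=(1-\eta)f_mv_m^2$. Each later pass adds at most $f_kv_k^2$, as shown before Eq. (2). After rescaling $v_k$ by $\sqrt{f_k}$, we have

$$
v^{\mathsf T}Gv\ge\eta\,v_m^2\qquad\text{whenever }v_1=\dots=v_{m-1}=0. \tag{18}
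$$

Thus $G$ is positive definite. Let $G_m$ be its submatrix with indices $m,\dots,K$, with $\det G_{K+1}=1$. The Schur complement $\det G_m/\det G_{m+1}$ is the minimum of the left side of Eq. (18) at $v_m=1$, so it is at least $\eta$. Multiplying over $m$ gives $\det G\ge\eta^K$, which is Eq. (17).

For the loop, Eq. (10) and the Cramér–Rao inequality give $G\le M(M+\zeta^{-1})^{-1}$ in the bright limit. The three-term recurrence for tridiagonal determinants yields

$$
\det M=1+bK,\qquad
\det(M+\zeta^{-1})=\frac{\sinh(K+1)\mu+(b-1)\sinh K\mu}{\sinh\mu},
$$

where $2\cosh\mu=2+\zeta^{-1}$. The second determinant grows as $e^{K\mu}$. Therefore, as $K\to\infty$,

$$
C_{\rm loop}\ge\mu=2\operatorname{arsinh}\frac{\sqrt N\,(1-\eta)}{2\sqrt\eta}. \tag{19}
$$

For $N=1$, the right side equals $\ln(1/\eta)$, so Eq. (17) is tight. For every $N\ge2$ and every $\eta$, it is strictly larger, by a factor tending to $\sqrt N$ at low loss. No classical strategy with the same doses can match the loop on all waveforms.

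**Precision limit of linear optics under cancellation.** The loop also gains in static precision when performance must hold for every sequence $\chi_{jk}$. Consider $N\ge2$ and any passive linear network with coherent inputs and no feedback. It may mix colours and change between passes. For at least one sequence $\chi_{jk}$, its information about a static $\theta$ satisfies

$$
F\le R(\eta)\,\frac{4\eta D}{1-\eta},\qquad
R(\eta)=\max_{m\ge1}\frac{m^2\eta^{m-1}(1-\eta)^2}{1-\eta^m}<1, \tag{20}
$$

even if the receiver is told the sequence.

To see this, draw $\chi_{1k},\dots,\chi_{N-1,k}$ independently and uniformly in $[0,2\pi)$. Place all inputs in ancillary modes at the start, and keep all outputs. Expand the output amplitude vector over histories $h$, which specify at each pass either a colour or a bypass:

$$
\alpha_{\rm out}=\sum_h(te^{i\theta})^{m_h}e^{i\chi(h)}\alpha_h .
$$

Here $m_h$ counts the sample crossings, $\chi(h)$ is the accumulated differential phase, and $\alpha_h$ is the amplitude without loss or phase. The factors $e^{i\chi(h)}$ are orthonormal under the average. Since $F\le4\|\partial_\theta\alpha_{\rm out}\|^2$, and lossless continuation of a partial history preserves its total weight,

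$$
\langle F\rangle\le4\sum_hm_h^2\eta^{m_h}\|\alpha_h\|^2,\qquad
\langle D\rangle=\sum_h\frac{1-\eta^{m_h}}{1-\eta}\|\alpha_h\|^2 .
$$

Comparing the sums term by term proves the first inequality in Eq. (20) on average, and hence for some sequence. By the arithmetic–geometric mean inequality, the $m$th term in $R$ is at most $1-\eta^m$. The terms also tend to zero, so $R<1$.

The value $R$ is that of a plain multipass interferometer [12]. It equals $2/3$ at $\eta=1/2$ and tends to about $0.65$ as $\eta\to1$. The loop reaches $1$ for every sequence, a gain of about 50% over the best linear network. Fast feedback on $\chi$ falls outside Eq. (20), but remains subject to Eq. (17).

## III. Proposed implementation

For $N=2$, the components are close to those of Ref. [5]. A 780 nm laser pumps a periodically poled crystal, and a ring containing the sample returns the two telecom colours to that crystal. A dichroic mirror sends the depleted pump to a silicon homodyne detector. Only the sum of the seed phases must match the pump phase.

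A calibrated phase shifter brings the round-trip sum phase close to a multiple of $2\pi$. A coarse scan fixes that multiple, and a run without the sample gives the dispersion of the loop itself. Equation (16) uses two loops with equal doses. If they run simultaneously, a small common phase drift cancels in their difference.

Equation (4) becomes $\sigma=\operatorname{artanh}r$. Define the small-signal SFG efficiency $\kappa$ by $P_{\rm SFG}=\kappa P_sP_i$. Near degeneracy, each colour must then carry $P=2\sigma^2/\kappa$ at the sample, and the pump power is $2(1-\eta)P$. For the illustrative values $\kappa=10\ \mathrm W^{-1}$ and $\eta=0.9$, these powers are about 21 mW and 4.3 mW. The transient term in Eq. (11) is then $54/K$.

We can now compare with the interferometer of Ref. [5]. There, two coherent colours cross the sample once and enter an SFG crystal with the visible mode in vacuum. Put $s=g\sqrt{\eta n}$, so that the converted fraction is $\epsilon=\tanh^2s$. Integrating Eq. (5) along this trajectory gives

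$$
q_{\rm out}=-\sqrt2\tanh s\;y_{\rm in}+(1-s\tanh s)\,q_{\rm in}, \tag{21}
$$

where $y_{\rm in}$ has mean $\sqrt{\eta D}\,\theta$, with $D=2n$, and vacuum noise. The variance of $q_{\rm out}$ is at least $1/4$, because $\tanh s\ge2s/(2+s^2)$. The amplitude quadrature carries no signal and is uncorrelated with $q_{\rm out}$. Even with a noiseless reference arm, the visible light therefore yields at most $8\epsilon\eta D$ of information in the bright limit. It also yields at most $4\eta D$, the information in the light leaving the sample. At equal dose and transmission,

$$
\frac{\operatorname{Var}_{\rm SFG}}{\operatorname{Var}_{\rm loop}}\ge\frac1{1-\eta}\max\Big\{1,\frac1{2\epsilon}\Big\}. \tag{22}
$$

With the same crystal and the same power on the sample, $s=t\sigma\le r$, so $\epsilon\le1-\eta$. The gain is then at least $1/[2(1-\eta)^2]$. At $\eta=0.9$, this is a factor of 50, and a factor of 10 remains against an SFG stage of any efficiency.

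Although all inputs are coherent, Eq. (17) shows that the circulating light cannot be classical. The departure is small. By Eq. (8), the stationary variance of $y$ tends to $(N+1)/(2N)$ times the vacuum level at low loss, which is 1.25 dB of squeezing for $N=2$. Squeezing the pump input multiplies the stationary pump-noise term in Eq. (12) by the squeezed variance, for every $N$. The loop thus matches a critically coupled resonator fed with $10\log_{10}N$ dB of squeezing, and keeps its factor $N$ when both are squeezed equally.

A detection efficiency $\eta_d$ adds independent noise of variance $(1-\eta_d)/(4\eta_d)$ to each rescaled reading $q_k$. By Eq. (9), the long-time variance is multiplied by

$$
1+\frac{1-\eta_d}{\eta_d}\,\frac{N\eta J^2}{1-\eta}. \tag{23}
$$

This is $1.11$ for $N=2$, $\eta=0.9$ and $\eta_d=0.95$.

The model has limits. Loss in the loop optics must be counted in $\eta$, and optimality is relative to strategies with that same loss. Each colour is assumed to stay in one mode of known frequency, so a real device needs spectral selection and compensation of the walk-off between colours. Orders $N>2$ require much weaker nonlinear processes. Finally, only quantum noise is treated, and we make no claim to improve on the laboratory precision reported in Refs. [5–7].

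## IV. Conclusion

Closing a laser-driven nonlinear interferometer into a loop, at complete pump depletion, takes it from shot noise to the ultimate quantum limit. Odd-order dispersion still cancels exactly, and only visible light is detected. The resulting CD measurement is asymptotically optimal among all quantum strategies with the same dose, loss and spectral band. The loop also exceeds two limits proved here: the bandwidth limit of all classical probes, and the precision limit of passive linear networks under dispersion cancellation. Both advantages are already present with a single $\chi^{(2)}$ crystal. An experimental test remains to be done.

## Data availability

No experimental or simulated data were generated.
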